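\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand*{\bH}{\mathbb{H}}
\newcommand*{\cS}{\mathcal{S}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}

\title{Many subgraphs with a bounded degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d_1 \ge \dots \ge d_n$ be an arbitrary sequence of degree bounds. Among the simple graphs obeying these bounds, we construct a single graph that maximizes the number of copies of \emph{every} graph $H$ on at most $d_n/6$ vertices, up to a factor of $134^{v(H)}$. For homomorphism counts, the analogous statement holds for all $H$. The construction is a threshold graph together with disjoint cliques and complete bipartite graphs, and so it combines the extremal structures of the Kruskal--Katona theorem and of the Gan--Loh--Sudakov problem. When only the sum of the $p$-th powers of the degrees is bounded, we also give a Tutte--Berge type formula for the exponent of the maximum, and we determine for which $p$ and which connected $H$ a single clique is asymptotically extremal.
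\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Background.} How many copies of a graph $H$ can a graph $G$ contain, if we know something about the degrees of $G$? We write $N(H,G)$ for the number of copies of $H$ in $G$, $\hom(H,G)$ for the number of homomorphisms from $H$ to $G$, and $v(H)$ for the number of vertices of $H$. Graphs are simple unless loops are explicitly allowed, and a loop adds one to the degree of its vertex.

Suppose first that we know the sum of the degrees. If $H$ is a clique, then the answer is given by the Kruskal--Katona theorem \cite{katona,kruskal}. For general $H$, Alon \cite{alon} found the order of magnitude.

\begin{theorem}[\cite{alon}] \label{thm:alon}
Let $H$ have no isolated vertices, and let $\delta(H) = \max_{S \subseteq V(H)} \bigl(|S| - |N_H(S)|\bigr)$. The maximum of $N(H,G)$ over graphs with $m$ edges is $\Theta\bigl(m^{(v(H)+\delta(H))/2}\bigr)$. If $\delta(H) = 0$, then a clique is asymptotically extremal.
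\end{theorem}

Friedgut and Kahn \cite{friedgut_kahn} extended the order of magnitude to hypergraphs, and Kuang, Sun, Wang, and Zeng \cite{kswz} recently proved that a leading constant always exists. When the number of vertices is fixed as well, Janson, Oleszkiewicz, and Ruci\'nski \cite{jor} found the order of magnitude, and Blekherman and Patel \cite{blekherman_patel} showed that threshold graphs are asymptotically extremal at every fixed edge density.

Suppose instead that we know the number of vertices and the largest degree. Then disjoint cliques contain the most $t$-cliques, as conjectured by Gan, Loh, and Sudakov \cite{gls} and proved by Chase \cite{chase}. See \cite{lippner} for other graphs $H$ in regular hosts. Chao, Dong, Shen, and Yang \cite{cdsy} connected the two settings through degree powers. Their bounds imply the following.

\begin{theorem}[\cite{cdsy}] \label{thm:cdsy}
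Let $t \ge 3$ and $p > 0$. Among graphs with $\sum_x \deg(x)^p \le M$, the number of $t$-cliques is asymptotically maximized, as $M \to \infty$, by a single clique if $p \le t-1$, and by a disjoint union of cliques of bounded size if $p > t-1$.
\end{theorem}

Versions for hypergraph cliques appear in \cite{cdsy,hou_zhao}.

\paragraph{The generalization.} Each of these results uses one or two statistics of the degree sequence. We ask what the whole sequence implies. For a non-increasing sequence of integers $\bm d = (d_1, \dots, d_n)$, write $G \preceq \bm d$ if the vertices of $G$ can be labeled by $[n] = \{1, \dots, n\}$ so that $\deg(i) \le d_i$ for all $i$.

\begin{question} \label{ques:main}
Given $\bm d$ and $H$, how large can $N(H,G)$ and $\hom(H,G)$ be for $G \preceq \bm d$, and which graphs come close to the maximum?
\end{question}

Sidorenko \cite{sidorenko} proved that $\hom(H,G) \le \sum_i d_i^{v(H)-1}$ for connected $H$, but this can be far from the truth for irregular sequences, even when $H$ is a triangle. The closest earlier work comes from database theory, where $\hom(H,G)$ is the size of a join. Deeds, Suciu, Balazinska, and Cai \cite{dsbc} proved a bound in terms of full degree sequences for acyclic patterns, which is tight if parallel edges are allowed. For patterns with cycles they pass to a spanning tree, and they note that the resulting bound is not tight. Abo Khamis, Nakos, Olteanu, and Suciu \cite{anos} (see also \cite{jrr}) treated all $H$ under finitely many $\ell^p$-norm constraints, and expressed the order of magnitude by a linear program. Their bound can be applied to Question~\ref{ques:main} after splitting the vertices into dyadic degree classes. This loses a power of $\log n$, and the matching construction depends on $H$.

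\paragraph{Main result.} We answer Question~\ref{ques:main} up to an absolute constant factor per vertex of $H$. It turns out that the extremal graph need not depend on $H$.

\begin{theorem} \label{thm:main}
Let $n > d_1 \ge \dots \ge d_n \ge 6$. There is a graph $U \preceq \bm d$ such that
\[
N(H,G) \le 134^{v(H)} \, N(H,U)
\]
for every graph $G \preceq \bm d$ and every graph $H$ with $v(H) \le d_n/6$.
\end{theorem}

The numbers $d_i$ are only upper bounds, so $G$ itself may have vertices of small degree. For homomorphisms, no restriction on $H$ is needed.

\begin{theorem} \label{thm:hom}
Let $n \ge d_1 \ge \dots \ge d_n \ge 2$. There is a graph $U \preceq \bm d$, with loops allowed, such that
\[
\hom(H,G) \le 24^{v(H)} \hom(H,U)
\]
for every graph $G \preceq \bm d$, with loops allowed, and every graph $H$.
\end{theorem}

Equivalently, the graph $U'$ obtained by replacing each vertex of $U$ with $24$ twins satisfies $\hom(H,G) \le \hom(H,U')$ for all $H$ and all $G \preceq \bm d$. In both theorems $U$ is explicit. It is the union of a threshold graph and a greedily chosen family of vertex-disjoint cliques and complete bipartite graphs. We have not optimized the constants, but the form of the statements cannot be improved:
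\begin{itemize}
\item In Theorem~\ref{thm:main}, the bound $d_n/6$ cannot be replaced by $d_n+2$, whatever factor we allow. Indeed, let $\Delta$ be even, $n = \Delta+2$, and $d_1 = \dots = d_n = \Delta$. Both $K_{\Delta+1}$ and the complement of a perfect matching on $n$ vertices occur in some $G \preceq \bm d$, but no such $G$ contains both.
\item In Theorem~\ref{thm:hom}, the factor must be exponential in $v(H)$. For $\bm d = (2,2,2)$, the graphs maximizing $\hom(K_2,\cdot)$ are $2$-regular and have $\hom(K_3,\cdot) \in \{6,8\}$, whereas three loops and one further edge give $\hom(K_3,\cdot) = 9$. So every $U$ loses a factor of at least $9/8$ on $K_2$ or on $K_3$, and we may take $H$ to consist of many disjoint copies of that graph.
\end{itemize}

We also solve the degree power problem of \cite{cdsy} in closed form, up to a constant factor, for every connected $H$. For a positive integer $s$, put
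\[
w_p(s) = \begin{cases} p \cdot \bm 1_{s=1} & \text{if } 0 < p \le 1, \\ \max\{p+1-s,\,0\}/p^2 & \text{if } p \ge 1, \end{cases}
\qquad \text{and} \qquad
\delta_p(H) = \max_{A \subseteq V(H)} \Bigl( \sum_{C} w_p(|C|) - |A| \Bigr),
\]
where $C$ runs over the components of $H - A$. Taking $A = \varnothing$ shows that $\delta_p(H) \ge 0$.

\begin{theorem} \label{thm:powers}
Let $H$ be a connected graph on $h \ge 2$ vertices, and let $p > 0$. Set $\alpha = \frac{h + \delta_p(H)}{p+1}$ if $p \le h-1$, and $\alpha = 1$ otherwise. Consider the graphs $G$ with $\sum_x \deg(x)^p \le M$, where $M > 1$.
\begin{enumerate}[label=(\roman*)]
\item All of them satisfy $\hom(H,G) \le M^{\alpha}$, and the maximum of $N(H,G)$ is $\Theta(M^{\alpha})$ as $M \to \infty$.
\item A single clique asymptotically maximizes $N(H,G)$ if and only if $p \le h-1$ and $\delta_p(H) = 0$. In that case the maximum is $(1+o(1)) M^{h/(p+1)}/\lvert\Aut(H)\rvert$.
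\end{enumerate}
\end{theorem}

For $p = 1$ this is Theorem~\ref{thm:alon} for connected $H$. Since $w_p \le 1$, every Hamiltonian graph has $\delta_p(H) = 0$ for all $p \le h-1$. Hence the threshold found for cliques in Theorem~\ref{thm:cdsy} is shared by all Hamiltonian graphs.

\paragraph{Proof overview.} We sort the vertices into dyadic levels by rank. In $U$, two levels are completely joined whenever the degree bounds of both can afford it. This is the threshold part of $U$. Given a homomorphism into $G$, we first freeze some vertices of $H$ whose degree bound is essentially exhausted by the threshold part, and we relabel their neighborhoods as initial segments. We then cut the rest of $H$ into connected parts so that all edges between parts can be sent to the threshold part. The homomorphisms of a single part give rise to a fractional matching between levels, and the complete bipartite graphs in $U$ come from one greedy matching that dominates all of these. Finally, the partition can be read off from the resulting homomorphism into $U$. This is why we lose neither logarithmic factors nor a factor of $v(H)!$. The proof of Theorem~\ref{thm:powers} is independent of this argument and uses entropy.

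\paragraph{Paper organization.} Section~\ref{sec:prelim} describes the construction. In Section~\ref{sec:hom} we prove a list version of Theorem~\ref{thm:hom}, and in Section~\ref{sec:copies} we deduce Theorem~\ref{thm:main} from it. Theorem~\ref{thm:powers} is proved in Section~\ref{sec:powers}. Section~\ref{sec:remark} contains some open problems.

\section{Preliminaries on levels and blocks} \label{sec:prelim}

Fix an integer $m \ge 0$ and a non-increasing function $\gamma \colon \{0, \dots, m\} \to \{0, \dots, m\}$. We call $0, \dots, m$ the \emph{levels}, and we put
\[
V_k = \{2^k, \dots, 2^{k+1}-1\}, \qquad D_k = 2^{\gamma(k)}.
\]
Write $\lev(x) = k$ for $x \in V_k$. Level $k$ will model about $2^k$ vertices of degree about $D_k$.

Two levels $k, l$ are \emph{related}, written $k \sim l$, if $k \le \gamma(l)$ and $l \le \gamma(k)$. As $\gamma$ is non-increasing,
\begin{equation} \label{eq:monotone}
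k \sim l, \quad k' \le k, \quad l' \le l \quad \implies \quad k' \sim l'.
\end{equation}
A level $k$ is \emph{heavy} if $k \sim k$, and \emph{light} otherwise. By \eqref{eq:monotone}, the heavy levels form an initial segment, and any two of them are related. A light level $l$ has $\gamma(l) < l$. Finally, a level $k$ is \emph{active} if $\gamma(l) \le k$ for every level $l \not\sim k$.

\begin{lemma} \label{lem:inactive}
If $k$ is not active, then $k \sim \gamma(k)$ and the level $\gamma(k)$ is active.
\end{lemma}

\begin{proof}
Take $l \not\sim k$ with $\gamma(l) > k$. Then $l > \gamma(k)$, so $\gamma(\gamma(k)) \ge \gamma(l) > k$, which gives $k \sim \gamma(k)$. If now $j \not\sim \gamma(k)$, then $j > k$ by \eqref{eq:monotone}, and hence $\gamma(j) \le \gamma(k)$.
\end{proof}

A pair $(k,l)$ is \emph{admissible} if $k$ is heavy, $l$ is light, both are active, and $k \not\sim l$. For such a pair, $D_l$ divides $2^k$ and $D_k$ divides $2^l$. We build a graph $F = F_\gamma$, with loops, on $V_0 \cup \dots \cup V_m$.
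\begin{enumerate}[label=\textbf{Step \arabic*.}, leftmargin=*]
\item Join $x$ and $y$ whenever $\lev(x) \sim \lev(y)$, including when $x = y$. Call all vertices \emph{unused}.
\item Go through the admissible pairs $(k,l)$ in lexicographic order. As long as possible, choose a set $X$ of $D_l$ unused vertices of $V_k$ and a set $Y$ of $D_k$ unused vertices of $V_l$, join $X$ completely to $Y$, and mark these vertices as used. We call $(X,Y)$ a \emph{block of type $(k,l)$}.
\item For each light level $l$, divide the unused vertices of $V_l$ into sets $Y$ of size $D_l$, and make each of them a clique with all loops. We call $(Y,Y)$ a \emph{block} as well.
\end{enumerate}

\begin{lemma} \label{lem:blocks}
Step 3 can be carried out, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Once the pair $(k,l)$ has been processed in Step 2, at least one of $V_k, V_l$ is used up.
\item Each light $V_l$ is partitioned by the sets $Y \subseteq V_l$ of the blocks $(X,Y)$. In each such block, $X$ is a clique with all loops, has size $D_l$, lies in a level at most $l$, and is completely joined to $Y$.
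\item Every vertex of $V_k$ has degree at most $3D_k - 1$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $(k,l)$ is reached, the used vertices of $V_k$ come in sets of sizes $D_{l'}$ with $l' < l$, and $D_l$ divides each $D_{l'}$. So the number of unused vertices of $V_k$ is a multiple of $D_l$. In the same way, the number of unused vertices of $V_l$ is a multiple of $D_k$. This proves (i). If $l$ is light, then $D_l$ divides $2^l$ and divides $D_k$ for every heavy $k$. Thus Step 3 is possible, and (ii) follows from the construction. A vertex of $V_k$ receives at most $1 + 2 + \dots + 2^{\gamma(k)} = 2D_k - 1$ neighbors in Step 1 and at most $D_k$ afterwards, which proves (iii).
\end{proof}

Let $b(k,l)$ be the number of blocks of type $(k,l)$, which is zero unless $(k,l)$ is admissible, and let $E(k,l) = b(k,l) D_k D_l$. Step 2 is a form of the classical north-west corner rule for transportation problems, which also underlies the acyclic bound in \cite{dsbc}. We need the following optimality property.

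\begin{lemma} \label{lem:greedy}
Let $R$ be a nonnegative function supported on the admissible pairs, with
\[
\sum_l R(k,l) \le 2^k D_k \ \text{ for all } k, \qquad \sum_k R(k,l) \le 2^l D_l \ \text{ for all } l.
\]
Then for all nonnegative non-increasing functions $\xi, \eta$ on the levels,
\[
\sum_{k,l} R(k,l)\, \xi(k) \eta(l) \le \sum_{k,l} E(k,l)\, \xi(k) \eta(l).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\xi(k) = \bm 1_{k \le k_0}$ and $\eta(l) = \bm 1_{l \le l_0}$. Call a heavy active level $k \le k_0$ \emph{full} if the blocks of types $(k,l)$ with $l \le l_0$ use up $V_k$. In that case $\sum_{l \le l_0} E(k,l) = 2^k D_k$. If all these levels are full, we are done. Otherwise let $k^*$ be the largest one that is not full. Let $I$ be the set of heavy active levels in $(k^*, k_0]$, and let $J$ be the set of $l \le l_0$ with $(k^*,l)$ admissible.

For $l \in J$, Lemma~\ref{lem:blocks}(i) shows that $V_l$ is used up once $(k^*,l)$ has been processed. Hence $\sum_{k \le k^*} E(k,l) = 2^l D_l$. All levels in $I$ are full, so
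\[
\sum_{k \le k_0,\, l \le l_0} E(k,l) \ge \sum_{k \in I} 2^k D_k + \sum_{l \in J} 2^l D_l.
\]
By \eqref{eq:monotone}, every admissible pair with $k \le k_0$ and $l \le l_0$ has $k \in I$ or $l \in J$. So the right-hand side is at least $\sum_{k \le k_0,\, l \le l_0} R(k,l)$.
\end{proof}

\section{The maximum number of homomorphisms} \label{sec:hom}

We keep the notation of Section~\ref{sec:prelim}. In this section $G$ may have loops. For $K \ge 1$, a \emph{$K$-system} for $(H,G)$ assigns to each $v \in V(H)$ a level $c_v$, called its \emph{cap}, a list $L_v \subseteq V(G)$, and a function $\lambda_v \colon L_v \to \{0, \dots, c_v\}$, such that
\begin{equation} \label{eq:system}
|\lambda_v^{-1}(k)| \le K 2^k \ \text{ for every level } k, \qquad \deg_G(x) \le K D_{\lambda_v(x)} \ \text{ for every } x \in L_v.
\end{equation}
A \emph{list homomorphism} is a homomorphism $f \colon H \to G$ with $f(v) \in L_v$ for all $v$. The \emph{level of $v$ under $f$} is $\lambda_v(f(v))$. Let $\hom_L(H,G)$ be the number of list homomorphisms, and let $\hom_c(H,F)$ be the number of homomorphisms $g \colon H \to F$ with $\lev(g(v)) \le c_v$ for all $v$.

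\begin{proposition} \label{prop:list}
Every $K$-system satisfies $\hom_L(H,G) \le (4K)^{v(H)} \hom_c(H,F)$.
\end{proposition}

Most of the work lies in the following special case.

\begin{proposition} \label{prop:active}
If all values of all the functions $\lambda_v$ in a $K$-system are active levels, then $\hom_L(H,G) \le (3K)^{v(H)} \hom_c(H,F)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:active}}

Fix $A \subseteq V(H)$, and let $\mathcal F_A$ be the set of list homomorphisms under which $A$ is exactly the set of vertices of heavy level. It suffices to show that
\begin{equation} \label{eq:goal}
|\mathcal F_A| \le (3K/2)^{v(H)} \hom_c(H,F).
\end{equation}
Call the components of $H - A$ \emph{clusters}, and fix one \emph{representative} vertex in each cluster. Let $H^-$ be $H$ with all edges inside $A$ deleted. A partition $\cS$ of $V(H)$ is \emph{good} if every cluster lies within a part and every part is connected in $H^-$. Each part of a good partition is a single vertex of $A$, or a single cluster, or else is \emph{mixed}, meaning that it meets both $A$ and its complement.

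A \emph{labeling} of $\cS$ gives a heavy level $k_S$ to each part $S$ with $S \cap A \ne \varnothing$, and a light level $l_S$ to each part $S$ with $S \setminus A \ne \varnothing$. Thus the label $\tau_S$ of a part is $k_S$, or $l_S$, or the pair $(k_S,l_S)$. A labeling is \emph{valid} if
\begin{enumerate}[label=(V\arabic*), leftmargin=*]
\item $k_S \le c_v$ for all $v \in S \cap A$, and $l_S \le c_v$ for all $v \in S \setminus A$;
\item $k_{S'} \sim l_S$ whenever $S' \ne S$ and some edge of $H$ joins $S' \cap A$ to $S \setminus A$.
\end{enumerate}
Consider the list homomorphisms of $H[S]$ under which $S \cap A$ has heavy levels and $S \setminus A$ has light levels. Each of them \emph{induces} a label of $S$, where $k_S$ is the least level on $S \cap A$ and $l_S$ is the least level on $S \setminus A$. Let $Z_S(\tau)$ be the number of them that induce the label $\tau$, except that for mixed $S$ we set $Z_S(k,l) = 0$ if $(k,l)$ is not admissible.

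\begin{claim} \label{claim:partition}
We have $\displaystyle |\mathcal F_A| \le \sum_{\cS \text{ good}} \ \sum_{\tau \text{ valid}} \ \prod_{S \in \cS} Z_S(\tau_S)$.
\end{claim}

\begin{proof}
Given $f \in \mathcal F_A$, we find a good partition whose induced labeling is valid and gives admissible pairs to all mixed parts. As $f$ is determined by its restrictions to the parts, this is enough.

We remove parts from $H^-$ one at a time. While vertices outside $A$ remain, let $w_0$ be one of least level, say $l$. In the remaining graph, temporarily ignore the vertices of $A$ whose level is related to $l$, let $S$ be the component of $w_0$, and remove $S$. When only vertices of $A$ remain, make each of them a part. The resulting partition is good. A part $S$ removed as above has $l_S = l$, and if it is mixed, then $k_S \not\sim l_S$. All levels that occur are active, so in that case $(k_S,l_S)$ is admissible.

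Condition (V1) is clear. For (V2), let $uw$ be an edge with $u \in S' \cap A$ and $w \in S \setminus A$, where $S' \ne S$. If $S'$ had been removed before $S$, then it would contain $w$. So $u$ was still present when $S$ was formed. Since $u \notin S$, it was ignored at that time, and its level is related to $l_S$. Now \eqref{eq:monotone} gives $k_{S'} \sim l_S$.
\end{proof}

We next describe the corresponding maps into $F$. If $S$ is a single vertex of $A$, then a \emph{model} of $S$ with label $k$ sends it to any vertex of $V_k$. For any other part $S$, a model chooses a block $(X,Y)$, sends the representatives in $S$ into $Y$, and sends all other vertices of $S$ into $X$. Here we require $Y \subseteq V_l$ if $S$ is a cluster with label $l$, and we require the block to have type $(k,l)$ if $S$ is mixed with label $(k,l)$. Representatives are pairwise non-adjacent, so by Lemma~\ref{lem:blocks}(ii) every model is a homomorphism $H[S] \to F$. If $S$ has $s$ vertices and contains $q$ clusters, then the number of models in the three cases is
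\[
Z_S^*(k) = 2^k, \qquad Z_S^*(l) = 2^l D_l^{s-1}, \qquad Z_S^*(k,l) = b(k,l) D_k^q D_l^{s-q}.
\]

\begin{claim} \label{claim:part}
Let $S$ be a part with $s$ vertices. If $S$ is not mixed, then $Z_S(\tau) \le s K^s Z_S^*(\tau)$ for every label $\tau$. If $S$ is mixed, then for all $k_0, l_0$,
\[
\sum_{k \le k_0,\, l \le l_0} Z_S(k,l) \le s K^s \sum_{k \le k_0,\, l \le l_0} Z_S^*(k,l).
\]
\end{claim}

\begin{proof}
For a single vertex of $A$, this is \eqref{eq:system}. For a cluster with label $l$, choose a vertex of level $l$ and its image in at most $sK2^l$ ways. Following a spanning tree, each further vertex has at most $KD_l$ possible images.

Now let $S$ be mixed and contain $q$ clusters, so that $1 \le q \le s-1$. Choose a spanning tree $T$ of $H^-[S]$ that contains a spanning tree of each cluster in $S$. If $T$ is rooted at $r$, and $v^+$ denotes the parent of $v$, then for every $x \in V(G)$,
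\begin{equation} \label{eq:walk}
\sum_{\substack{f \colon T \to G \\ f(r) = x}} \ \prod_{v \ne r} \frac{1}{\deg_G(f(v^+))} \le 1,
\end{equation}
where the sum is over homomorphisms. This is the usual normalization of a tree-indexed random walk, and it follows by summing out the leaves one at a time.

No edge of $T$ lies inside $A$, and each cluster spans a subtree. So the vertices whose parent lies in $A$ are exactly the top vertices of the clusters not containing $r$. There are $q$ of them if $r \in A$, and $q-1$ otherwise. If $f$ is counted by $Z_S(k,l)$, then the images of $S \cap A$ have degree at most $KD_k$, and the images of $S \setminus A$ have degree at most $KD_l$.

Fix $k$, and apply \eqref{eq:walk} to each of the at most $sK2^k$ choices of $r \in S \cap A$ and $x \in \lambda_r^{-1}(k)$. Then fix $l$, and do the same with $r \in S \setminus A$ and $x \in \lambda_r^{-1}(l)$. We obtain
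\[
\sum_l \frac{Z_S(k,l)}{D_k^{q} D_l^{s-q-1}} \le s K^s 2^k, \qquad \sum_k \frac{Z_S(k,l)}{D_k^{q-1} D_l^{s-q}} \le s K^s 2^l.
\]
These inequalities say that
\[
R(k,l) = \frac{Z_S(k,l)}{sK^s D_k^{q-1} D_l^{s-q-1}}
\]
satisfies the hypothesis of Lemma~\ref{lem:greedy}. Apply that lemma with $\xi(k) = D_k^{q-1} \bm 1_{k \le k_0}$ and $\eta(l) = D_l^{s-q-1} \bm 1_{l \le l_0}$. Since $E(k,l) D_k^{q-1} D_l^{s-q-1} = Z_S^*(k,l)$, the claim follows.
\end{proof}

\begin{claim} \label{claim:recover}
We have $\displaystyle \sum_{\cS \text{ good}} \ \sum_{\tau \text{ valid}} \ \prod_{S \in \cS} Z_S^*(\tau_S) \le \hom_c(H,F)$.
\end{claim}

\begin{proof}
Choose a good partition, a valid labeling, and a model of each part with its label. Let $g$ be the union of the models. It sends $S \cap A$ to level $k_S$, and $S \setminus A$ to levels at most $l_S$. So $g$ respects the caps by (V1). An edge between different parts either lies inside $A$ or has the form considered in (V2). In both cases its ends are sent to related levels. Hence $g$ is counted by $\hom_c(H,F)$.

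It remains to see that $g$ determines the partition, since the labels and the models are then determined too. Let $u \in A$ have a neighbor in a cluster with representative $w$. If $u$ and $w$ lie in the same part, then $\bigl(\lev(g(u)), \lev(g(w))\bigr)$ is the type of a block, so these two levels are unrelated. If they lie in different parts, then the two levels are related by (V2). Thus $g$ tells us which edges of $H^-$ lie within parts. The parts are connected in $H^-$, so this determines them.
\end{proof}

Fix a good partition and the labels of all parts except $S$. By \eqref{eq:monotone}, the labels of $S$ that complete a valid labeling, if there are any, are described by an upper bound on $k_S$ and an upper bound on $l_S$. Therefore Claim~\ref{claim:part} lets us replace $Z_S$ by $|S| K^{|S|} Z_S^*$ in Claim~\ref{claim:partition}, one part at a time. Since $s \le (3/2)^s$ for all positive integers $s$, Claim~\ref{claim:recover} now gives \eqref{eq:goal}. This proves Proposition~\ref{prop:active}.

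\subsection{Proof of Proposition~\ref{prop:list}}

Let $f$ be a list homomorphism, and write $\mu(v)$ for the level of $v$ under $f$. Choose a set $P = P(f) \subseteq V(H)$ that is maximal subject to the following: all vertices of $P$ have inactive levels, and adjacent vertices of $P$ have related levels. For $v \notin P$, define
\begin{align*}
c_v' &= \min \bigl( \{c_v\} \cup \{\gamma(\mu(u)) : u \in P \cap N_H(v)\} \bigr), \qquad \lambda_v'(x) = \min\{\lambda_v(x), c_v'\}, \\
L_v' &= \bigl\{ x \in L_v : \lambda_v'(x) \text{ is active, and } x \in N_G(f(u)) \text{ for all } u \in P \cap N_H(v) \bigr\}.
\end{align*}
These data depend only on $P$ and $f|_P$, and the caps $c'$ depend only on $P$ and $\mu|_P$.

We check that they form a $K$-system for $(H-P, G)$. The degree condition in \eqref{eq:system} persists because levels have not increased. The only fiber of $\lambda_v'$ that can have grown is the one over $c_v'$, and only if $c_v' < c_v$. In that case $c_v' = \gamma(\mu(u))$ for some neighbor $u \in P$ of $v$, and so
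\[
|L_v'| \le \deg_G(f(u)) \le K D_{\mu(u)} = K 2^{c_v'}.
\]

Next we check that $f(v) \in L_v'$ for every $v \notin P$. If $\mu(v) > c_v'$, then $\lambda_v'(f(v)) = \gamma(\mu(u))$ for some $u \in P$, and this level is active by Lemma~\ref{lem:inactive}. If $\mu(v) \le c_v'$, then Lemma~\ref{lem:inactive} and \eqref{eq:monotone} show that $\mu(v) \sim \mu(u)$ for all $u \in P \cap N_H(v)$. By the maximality of $P$, the level $\lambda'_v(f(v)) = \mu(v)$ is again active.

By \eqref{eq:system} and Proposition~\ref{prop:active}, the number of $f$ with given $P$ and $\mu|_P$ is therefore at most
\[
K^{|P|} (3K)^{v(H)-|P|} \cdot \Bigl( \hom_{c'}(H-P,F) \prod_{u \in P} 2^{\mu(u)} \Bigr).
\]
Take a homomorphism counted by $\hom_{c'}(H-P,F)$, and extend it by sending each $u \in P$ anywhere in $V_{\mu(u)}$. Edges inside $P$ go to related levels by the choice of $P$, and edges leaving $P$ do so because $\mu(u) \sim \gamma(\mu(u))$. So the expression in parentheses is at most the number of homomorphisms counted by $\hom_c(H,F)$ whose levels on $P$ are $\mu|_P$. Summing over $\mu|_P$ and then over $P$, we conclude that
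\[
\hom_L(H,G) \le \sum_{P \subseteq V(H)} K^{|P|} (3K)^{v(H)-|P|} \hom_c(H,F) = (4K)^{v(H)} \hom_c(H,F).
\]

\subsection{Proof of Theorem~\ref{thm:hom}}

Put $n_k = 2^{k+1}-1$, and let $m$ be the largest integer with $n_m \le n$. For $0 \le k \le m$, let $D_k = 2^{\gamma(k)}$ be the largest power of two with $3D_k - 1 \le d_{n_k}$. Since $2 \le d_{n_k} \le n < n_{m+1}$, we have $0 \le \gamma(k) \le m$, and $\gamma$ is non-increasing. Let $U$ be $F_\gamma$ with isolated vertices added to make the vertex set $[n]$. Lemma~\ref{lem:blocks}(iii) gives $U \preceq \bm d$.

Let $G \preceq \bm d$. For every $v \in V(H)$, take $c_v = m$ and $L_v = [n]$, and put $\lambda_v(x) = k$ when $n_k \le x < n_{k+1}$. There are at most $2 \cdot 2^k$ such $x$, and each has degree at most $d_{n_k} \le 6D_k$. This is a $6$-system, so Proposition~\ref{prop:list} gives $\hom(H,G) \le 24^{v(H)} \hom(H,U)$.

\section{The maximum number of copies} \label{sec:copies}

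We now prove Theorem~\ref{thm:main}. Blowing up $F_\gamma$ turns homomorphisms into copies. The few vertices of largest degree cannot be duplicated, so we treat them individually, using the caps.

Put $t = \lfloor d_n/6 \rfloor$ and $n_k = t(2^{k+1}-1)$, and let $m$ be the largest integer with $n_m \le n$. For $0 \le k \le m$, let $D_k = 2^{\gamma(k)}$ be the largest power of two with $6tD_k \le d_{n_k}$. Since $6t \le d_{n_k} < n < n_{m+1}$, we again have $0 \le \gamma(k) \le m$. For each vertex $i$ of $F = F_\gamma$, let $B_i = \{(i-1)t+1, \dots, it\}$. Note that $B_i \subseteq [n_k]$ when $\lev(i) \le k$. The simple graph $U$ on $[n]$ has the following edges:
\begin{itemize}
\item all pairs of distinct vertices $x \in B_i$, $y \in B_j$, where $ij$ is an edge or a loop of $F$;
\item all pairs of distinct vertices $x, y$ with $x \le t$ and $y \le d_x/2$.
\end{itemize}
A vertex $x \in B_i$ with $\lev(i) = k$ has degree at most $t(3D_k-1) + t + d_x/2 \le d_x$, and a vertex $x > n_m$ has degree at most $t$. Hence $U \preceq \bm d$. Also, $[t]$ is a clique of $U$.

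For $x \in [t]$, let $c(x)$ be the largest level $k$ with $n_k \le d_x/2$. It exists because $n_0 = t$. Then $x$ is adjacent in $U$ to all other vertices of $[n_{c(x)}]$, and
\begin{equation} \label{eq:top}
c(x) < m \quad \implies \quad d_x < 2n_{c(x)+1} < 8t \cdot 2^{c(x)}.
\end{equation}

Let $G \preceq \bm d$ and $h = v(H) \le t$. Fix $P \subseteq V(H)$ and an injection $\varphi \colon P \to [t]$. We bound the number of embeddings $f$ of $H$ into $G$ with $f^{-1}([t]) = P$ and $f|_P = \varphi$. For $v \notin P$, set
\[
c_v = \min \bigl( \{m\} \cup \{c(\varphi(u)) : u \in P \cap N_H(v)\} \bigr),
\]
and let $L_v$ consist of the vertices $y > t$ that are adjacent in $G$ to $\varphi(u)$ for all $u \in P \cap N_H(v)$. For $y \in L_v$ with $n_k < y \le n_{k+1}$, put $\lambda_v(y) = \min\{k, c_v\}$. There are at most $2t \cdot 2^k$ such $y$, and each has degree at most $d_{n_k} < 12tD_k$. If $c_v < m$, then $|L_v| \le 8t \cdot 2^{c_v}$ by \eqref{eq:top}. So we have a $12t$-system for $(H-P,G)$. By Proposition~\ref{prop:list}, the number of these embeddings $f$ is at most
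\[
(48t)^{h-|P|} \hom_c(H-P,F).
\]

On the other hand, let $g$ be counted by $\hom_c(H-P,F)$. Every injective extension of $\varphi$ that sends each $v \notin P$ into $B_{g(v)}$ is an embedding of $H$ into $U$. The number of such extensions is at least
\[
\prod_{i=|P|}^{h-1} (t-i) \ge t^{h-|P|} \prod_{i=0}^{h-1} \Bigl( 1 - \frac{i}{h} \Bigr) \ge t^{h-|P|} e^{-h},
\]
and different $g$ give different extensions. Therefore the number of embeddings $f$ as above is at most $48^{h-|P|} e^h$ times the number of embeddings of $H$ into $U$ that extend $\varphi$. Write $\inj$ for the number of embeddings. Summing over $\varphi$ and then over $P$ gives
\[
\inj(H,G) \le \sum_{P \subseteq V(H)} 48^{h-|P|} e^h \inj(H,U) = (49e)^h \inj(H,U).
\]
Since $49e < 134$, dividing by $\lvert\Aut(H)\rvert$ proves Theorem~\ref{thm:main}.

\section{The maximum number of copies for bounded degree powers} \label{sec:powers}

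In this section we prove Theorem~\ref{thm:powers}. Put $\theta = 1/(p+1)$, and note that $(1-\theta)/p = \theta$.

\subsection{The upper bound}

Assume that $\hom(H,G) > 0$, and let $X = (X_v)_{v \in V(H)}$ be a uniformly random homomorphism. We measure the Shannon entropy $\bH$ with logarithms to base $M$, so our goal is $\bH(X) \le \alpha$. Write $r_v = \bH(X_v)$. The starting point is the following inequality from \cite{anos,cdsy}: for every edge $uv$ of $H$,
\begin{equation} \label{eq:entropy}
\bH(X_v \mid X_u) \le (1-r_u)/p.
\end{equation}
Indeed, if $\pi$ is the distribution of $X_u$, then Jensen's inequality gives
\[
r_u + p\bH(X_v \mid X_u) \le \sum_{x \colon \pi(x) > 0} \pi(x) \log_M \frac{\deg(x)^p}{\pi(x)} \le 1.
\]
In particular, $0 \le r_u \le 1$. Let $r = \min_v r_v$. The chain rule along a spanning tree, rooted at a vertex attaining this minimum, gives
\begin{equation} \label{eq:tree}
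\bH(X) \le r + (h-1)(1-r)/p.
\end{equation}
If $p > h-1$, the right-hand side is at most $1$, as required.

\medskip\noindent\emph{The case $1 \le p \le h-1$.} Let $A = \{u : r_u < \theta\}$, and put $z_u = \theta - r_u$ for $u \in A$. The right-hand side of \eqref{eq:tree} is now non-increasing in $r$, so it is at most $h\theta$ if $A = \varnothing$. Suppose that $A \ne \varnothing$, and let $C$ be a component of $H-A$. Let $z_C$ be the minimum of $z_u$ over the neighbors $u \in A$ of $C$, which exist as $H$ is connected, and put
\[
\rho = \min \Bigl\{ \theta + z_C/p, \ \min_{v \in C} r_v \Bigr\} \ge \theta.
\]
By \eqref{eq:entropy}, some $v \in C$ has $\bH(X_v \mid X_A) \le \rho$. Starting from $v$ and following a spanning tree of $C$, we get
\[
\bH(X_C \mid X_A) \le \rho + (|C|-1)\frac{1-\rho}{p} = |C|\theta + (\rho-\theta)\frac{p+1-|C|}{p} \le |C|\theta + w_p(|C|) z_C.
\]
For $0 < y < \theta$, let $A_y = \{u \in A : z_u > y\}$. Every $C$ with $z_C > y$ is also a component of $H - A_y$. Hence
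\[
\bH(X) \le h\theta + \sum_C w_p(|C|) z_C - \sum_{u \in A} z_u = h\theta + \int_0^\theta \Bigl( \sum_{C \colon z_C > y} w_p(|C|) - |A_y| \Bigr) dy \le \theta \bigl( h + \delta_p(H) \bigr).
\]

\medskip\noindent\emph{The case $p < 1$.} Reveal the variables $X_v$ in non-increasing order of $r_v$. Let $I$ be the set of vertices $v$ with $r_v > \theta$ and no earlier neighbor. This set is independent. A vertex $v \in I$ contributes at most $\theta + z_v$ to the chain rule, where $z_v = r_v - \theta$. By \eqref{eq:entropy}, a vertex $u \in N_H(I)$ contributes at most $\theta - \max_{v \in I \cap N_H(u)} z_v/p$. Any other vertex $u$ contributes at most $\theta$, since either $r_u \le \theta$ or $u$ has an earlier neighbor $v$ with $r_v > \theta$. Let $I_y = \{v \in I : z_v > y\}$. Its vertices are isolated in $H - N_H(I_y)$, so
\[
\bH(X) \le h\theta + \int_0^{1-\theta} \Bigl( |I_y| - \frac{|N_H(I_y)|}{p} \Bigr) dy \le h\theta + \frac{1-\theta}{p}\, \delta_p(H) = \theta \bigl( h + \delta_p(H) \bigr).
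\]

\subsection{The constructions}

After rescaling $M$, it suffices to find graphs with $\sum_x \deg(x)^p = O(M)$ and $\Omega(M^\alpha)$ copies of $H$. If $p > h-1$, take $\lceil M \rceil$ disjoint copies of $H$. Otherwise, start with one large clique on $\lceil M^\theta \rceil$ vertices and a family of disjoint small cliques. For $p \ge 1$, use $\lceil M^{1/p^2} \rceil$ small cliques of size $h \lceil M^{(p-1)/p^2} \rceil$. For $p < 1$, use $\lceil M \rceil$ small cliques of size one. Then add $h$ apex vertices, adjacent to each other and to everything else. In both cases there are $O(M^{1/p})$ vertices, and $\sum_x \deg(x)^p = O(M)$.

Let $A$ attain the maximum in the definition of $\delta_p(H)$, and embed $A$ among the apex vertices. Embed the components $C$ of $H-A$ with $w_p(|C|) > 0$ into distinct small cliques, and embed the other components into the large clique. Each component can be embedded in $\Omega\bigl(M^{\theta(|C| + w_p(|C|))}\bigr)$ ways. For the small cliques, this follows from $\theta(1+p) = 1$ when $p < 1$, and from
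\[
\frac{1 + s(p-1)}{p^2} = \theta \Bigl( s + \frac{p+1-s}{p^2} \Bigr)
\]
when $p \ge 1$. Multiplying over the components gives $\Omega\bigl(M^{\theta(h + \delta_p(H))}\bigr)$ copies, which proves (i).

The largest permitted clique has $(1+o(1))M^\theta$ vertices and $(1+o(1))M^{h\theta}/\lvert\Aut(H)\rvert$ copies of $H$. If $p \le h-1$ and $\delta_p(H) = 0$, this matches the bound $N(H,G) \le \hom(H,G)/\lvert\Aut(H)\rvert \le M^{h\theta}/\lvert\Aut(H)\rvert$. In all other cases $\alpha > h\theta$. This proves (ii).

\section{Concluding remarks} \label{sec:remark}

Because the factor in Theorem~\ref{thm:hom} is only exponential in $v(H)$, the theorem also controls limits of homomorphism counts. For example, taking $H$ to be a long even cycle shows that $U$ has the largest spectral radius among all $G \preceq \bm d$, up to a factor of $24$. The same holds for the $\ell^{2k}$-norm of the spectrum, for every positive integer $k$. It would be interesting to know the smallest constant that can replace $24$.

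We have treated $\bm d$ as a sequence of upper bounds, and $U$ usually does not attain them. Our proof leaves the following question open.

\begin{question}
Suppose that $\bm d$ is graphical. Does Theorem~\ref{thm:main} hold, with other absolute constants, for a graph $U$ whose degree sequence is exactly $\bm d$?
\end{question}

Finally, the setting of \cite{dsbc} allows each edge of $H$ to be mapped into its own bipartite graph with its own degree sequences, and it also allows hypergraphs. Our argument uses the fact that a single relation $\sim$ serves all edges of $H$. Determining the maximum up to a constant factor in these more general settings is a natural next problem.

\end{document}
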